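# Constraint LTL over strings with regular constraints is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider linear temporal logic whose variables range over finite strings. Values at different times may be compared by the prefix, suffix and lexicographic orders, and tested for membership in regular languages. We prove that satisfiability is decidable and EXPSPACE-complete. Without the lexicographic order, the corresponding CTL\* is 2EXPTIME-complete. The main tool is a structure theorem, proved with Green's relations, that eliminates suffix and regular constraints together.

## 1. Introduction

Constraint LTL compares the values of variables at nearby time points. Bersani et al. [1] gave an SMT-based satisfiability procedure for order and periodicity constraints on the integers. The successor relation already makes the logic undecidable, so the basic question is how rich the constraints can be. Strings are the natural next case: over one letter, the prefix order and regular languages are exactly order and periodicity constraints on ℕ.

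**Previous results.**

- Over the integers with order, LTL is PSPACE-complete [3], also with periodicity constraints [4]. CTL\* with order constraints is 2EXPTIME-complete [5].
- Demri and Deters [2] proved PSPACE-completeness for strings with the prefix order and asked about prefix and suffix together. Kartzow and Weidner [8] treated prefix with lexicographic order.
- For prefix and suffix, Peteler and Quaas [15] settled automata with one register. Michaliszyn, Otop and Wieczorek [11] settled reachability and bounded emptiness.
- The strongest result is due to Michaliszyn [10]. LTL over binary words with prefix, suffix and word constants is PSPACE-complete, and it becomes undecidable if negated infix constraints are allowed.

These string results do not cover regular constraints. To our knowledge, decidability for prefix, suffix and regular constraints was not known even for finite runs.

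**Theorem 1.** Let Σ be a finite ordered alphabet with at least two letters, either fixed or part of the input. Let regular languages be given by nondeterministic finite automata (NFAs).

**(a)** Satisfiability of LTL, with past operators, over Σ\* with prefix, suffix, lexicographic and regular constraints is EXPSPACE-complete. So are reachability and Büchi nonemptiness of constraint automata with these constraints.

**(b)** If the only regular constraints are equalities with constant words, LTL satisfiability is PSPACE-complete.

**(c)** Satisfiability of CTL\* with prefix, suffix and regular constraints is 2EXPTIME-complete. LTL formulas with these three kinds of constraints translate in exponential time into equisatisfiable formulas over (ℕ, <, =, 0), a system covered by [1].

Part (a) covers every string predicate of SMT-LIB, with variable-free regular expressions, except `str.contains`. Adding that predicate, or equality of lengths, or concatenation, gives undecidability (Section 7).

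**The difficulty.** Michaliszyn treats the two ends of a word independently and rebuilds the word by concatenating its left and right requirements. Regular constraints destroy this independence. For example, a word containing exactly one # is determined by its prefix ending in # and its suffix starting with #. By nesting such dependencies, one variable can serve as an addressable memory of exponential size.

We stratify Σ\* by the ideals of a finite semigroup and show that each layer is of one of two kinds. In a *rigid* layer, every word is glued from boundedly many overlapping words of earlier layers. In a *flexible* layer, a word has a head and a tail from earlier layers, and its middle can be rebuilt. Our reconstruction in flexible layers generalises that of [10].

## 2. Definitions and the structure theorem

### Words and logics

Write $\le_p$ and $\le_s$ for the prefix and suffix orders. Write $x\lhd y$ if $x=zax'$ and $y=zby'$ for letters $a<b$. Exactly one of the following holds for any two words:
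$$x=y,\qquad x<_p y,\qquad y<_p x,\qquad x\lhd y,\qquad y\lhd x.$$
We have $x\le_{\rm lex}y$ iff $x\le_p y$ or $x\lhd y$.

A term $\mathrm X^i x$, with $i$ in unary, denotes the value of the variable $x$ after $i$ steps. Terms that look backwards can be removed by shifting, as in [1]. The atoms are $t\le_p t'$, $t\le_s t'$, $t\le_{\rm lex}t'$ and $t\in K$ with $K$ regular. Equality is definable, and a proposition can be written as $x=\varepsilon$.

LTL closes the atoms under Boolean operations, next, until, previous and since. Its models are infinite sequences of valuations. In CTL\*, the atoms are path formulas, there are no past operators, and models are total Kripke structures with a valuation at each state [5].

A *constraint automaton* has finitely many states and registers. Its guards are Boolean combinations of atoms on the current and next register values. Its reachability and Büchi nonemptiness problems reduce directly to LTL satisfiability.

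### Types

Fix a surjective morphism $h:\Sigma^+\to S$ onto a finite semigroup. Let $M=S\cup\{1\}$, where $1$ is a new identity. Put $h(\varepsilon)=1$ and $N=|M|$.

A word $w$ of length at least 2 is $a\,w^\circ b$ for letters $a,b$. We call $w^\circ$ its *interior* and
$$\tau(w)=(a,\,h(w^\circ),\,b)$$
its *type*. For $|w|\le1$ put $\tau(w)=w$. The type of $uv$ is determined by those of $u$ and $v$. So the types form a monoid $\Theta$, of size polynomial in $N|\Sigma|$.

Green's relations are defined as usual: $s\le_{\mathcal J}t$ if $s\in MtM$; $s\,\mathcal R\,t$ if $sM=tM$; and $s\,\mathcal L\,t$ if $Ms=Mt$. The equivalence induced by $\le_{\mathcal J}$ is $\mathcal J$. A $\mathcal J$-class is *regular* if it contains an idempotent. We use three standard facts about finite monoids [16].

- **(G1)** If $s\,\mathcal J\,st$, then $s\,\mathcal R\,st$. If $s\,\mathcal J\,ts$, then $s\,\mathcal L\,ts$.
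- **(G2)** If $s\,\mathcal J\,s'$, then $s\,\mathcal R\,z\,\mathcal L\,s'$ for some $z$.
- **(G3)** If the $\mathcal J$-class of $s$ is regular, then $s=sys$ for some $y$.

Let $L$ be the largest number of regular $\mathcal J$-classes in a chain in $S$.

### Encodings

The *basic relations* on Σ\* are
$$\le_p,\quad \not\le_p,\quad \le_s,\quad \not\le_s,\quad \lhd,\quad\text{and}\quad \tau(x)=\theta\ \ (\theta\in\Theta).$$
Our target is the structure
$$\mathbb T=\bigl(\{0,1\}^*;\ u\le_p v,\ \ u\lhd v,\ \ |u|\le|v|,\ \ u=\varepsilon\bigr).$$
A *$\mathbb T$-formula* is a Boolean combination of these atoms.

**Definition.** An *encoding* of $W\subseteq\Sigma^*$ consists of:

- a $\mathbb T$-formula $\delta$ defining a set $C\subseteq\mathbb T^d$ of *codes*;
- maps $\mathrm{enc}:W\to C$ and $\mathrm{dec}:C\to W$;
- a $\mathbb T$-formula $[R]$ for every basic relation $R$.

For all words $\bar w$ in $W$ and all codes $\bar c$, we require:

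- **(E)** $R(\bar w)$ implies $[R](\mathrm{enc}\,\bar w)$;
- **(D)** $[R](\bar c)$ implies $R(\mathrm{dec}\,\bar c)$.

The *size* of the encoding is $d$ plus the total length of its formulas. The two maps need not be inverse to each other, and the algorithms never compute them.

**Theorem 2.** Σ\* has an encoding of size $(N|\Sigma|)^{O(L)}$, whose formulas are computable within the same time bound. The relation $\lhd$ of $\mathbb T$ occurs only in $[\lhd]$.

We use two conventions. First, a positive Boolean combination $\varphi$ of basic relations has a translation $[\varphi]$, taken atom by atom, which again satisfies (E) and (D). Equality, proper prefix, proper suffix, conditions on a word's type, and all their negations are such combinations, with no use of $\lhd$.

Second, a code can store an element of a finite set. It uses one coordinate per element, exactly one of which is nonempty. The map enc uses the word 0 for that coordinate and $\varepsilon$ for all unused coordinates.

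## 3. The layers

An *ideal* is a possibly empty set $I\subseteq S$ with $MIM\subseteq I$. Put
$$W(I)=\{w:\ |w|\le 1\ \text{ or }\ h(w^\circ)\notin I\}.$$
This set is closed under taking factors, and membership depends only on the type. Note that $W(S)=\Sigma^{\le2}$ and $W(\emptyset)=\Sigma^*$.

**Proposition 3.** Let $I'\subseteq I$ be ideals satisfying one of the following conditions.

- *Rigid case:* $I\setminus I'$ contains no idempotent.
- *Flexible case:* $I\setminus I'$ is a union of regular $\mathcal J$-classes that are maximal in $I$.

Then an encoding of $W(I)$ yields an encoding of $W(I')$ that is larger by a factor at most polynomial in $N|\Sigma|$.

We prove this in Sections 4 and 5. The new formulas are given explicitly, and they keep $\lhd$ confined to $[\lhd]$.

*Proof of Theorem 2.* Start with $I_0=S$. The finite set $W(S)$ is encoded by storing its elements and listing the relations.

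Let $I_{2i+1}$ be the ideal generated by the idempotents of $I_{2i}$. This is a rigid step. Every maximal $\mathcal J$-class of $I_{2i+1}$ is regular. Removing these classes leaves an ideal $I_{2i+2}$, and this is a flexible step.

Every regular class in $I_{2i+2}$ lies strictly below a regular class in $I_{2i}$. Hence $I_{2L}$ contains no idempotent, so it is empty. Apply Proposition 3 a total of $2L$ times. ∎

## 4. Rigid layers

Assume that $I\setminus I'$ contains no idempotent.

A *marker* is a word with image in $I$ none of whose proper factors has image in $I$. Markers are nonempty and belong to $W(I)$. No marker is a proper factor of another. Being a marker depends only on the type, since it suffices to test the word itself and the two words obtained by deleting its first or last letter.

An occurrence of a factor in $w$ is *inner* if it avoids the first and last positions. Thus $w\in W(I)$ iff $w$ has no inner occurrence of a marker.

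A *chain* of length $r\ge0$ is a sequence $(u_0,k_1,u_1,\dots,k_r,u_r)$ in which every $u_t$ lies in $W(I)$, and every $k_t$ is a marker that is a proper suffix of $u_{t-1}$ and a proper prefix of $u_t$. Write $u_t=k_tv_t$. The *value* of the chain is $u_0v_1\cdots v_r$, the word obtained by overlapping consecutive pieces along their markers. This notion is left–right symmetric.

**Lemma 4.** Every $w\in W(I')$ is the value of a chain of length at most $N^2$.

*Proof.* List the inner marker occurrences in $w$ as intervals $[i_1,j_1],\dots,[i_r,j_r]$. None contains another, so we can order them with both endpoints strictly increasing. Put $i_0=1$, $j_{r+1}=|w|$, and
$$k_t=w[i_t..j_t],\qquad u_t=w[i_t..j_{t+1}].$$
An inner marker occurrence in $u_t$ would be inner in $w$, start after $i_t$ and end before $j_{t+1}$. No listed interval does so. We therefore have a chain with value $w$.

At most $N$ of the intervals contain any given position $p$. Otherwise two of them, $[i,j]$ and $[i',j']$ with $j<j'$, satisfy $h(w[i..p])=h(w[i'..p])$. Then $h(w[i'..j])=h(w[i..j])\in I$, although $w[i'..j]$ is a proper prefix of a marker.

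Consequently intervals number $t$ and $t+N$ are disjoint. If $r>N^2$, we obtain $N+1$ disjoint intervals, and hence a factorisation $w^\circ=m_0\cdots m_N$ with every $h(m_i)\in I$. Two of the products $h(m_0\cdots m_i)$ coincide. So one of these products $s$ satisfies $s=sy$ with $y\in I$. An idempotent power $e$ of $y$ lies in $I$, hence in $I'$. Then $s=se\in I'$, so $h(w^\circ)\in I'$, a contradiction. ∎

**Lemma 5.** Let two chains, of lengths $r,r'$ and with pieces $u_t,u'_t$, have values $w,w'$.

1. $w\le_p w'$ iff $r\le r'$, $u_i=u'_i$ for all $i<r$, and $u_r\le_p u'_r$.
2. $w\lhd w'$ iff for some $t\le\min(r,r')$ we have $u_i=u_i'$ for all $i<t$, and $u_t\lhd u'_t$.

The mirror image of (1) characterises $\le_s$.

*Proof.* Let $t$ be the first index with $u_t\ne u'_t$, or $\min(r,r')$ if there is none. A word has at most one marker as a suffix, so $k_i=k'_i$ for $i\le t$. Thus $w=zu_ty$ and $w'=zu'_ty'$ for a common word $z$. Here $y$ is empty iff $t=r$, and $y'$ is empty iff $t=r'$.

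If $u_t=u'_t$, then $w$ and $w'$ are prefix-comparable, and $w\le_p w'$ iff $r\le r'$.

If $u_t<_p u'_t$, then $t=r$, since otherwise $k_{t+1}$ has an inner occurrence in $u'_t$. Hence $w<_p w'$.

If $u_t\lhd u'_t$, then $w\lhd w'$.

The two remaining cases follow by exchanging the chains. Both equivalences hold in all five cases. ∎

*Proof of Proposition 3, rigid case.* A code stores a number $r\le N^2$, codes $\sigma_0,\kappa_1,\sigma_1,\dots,\kappa_r,\sigma_r$ of the given encoding, and types $\theta_0,\dots,\theta_r$. It is padded to a fixed dimension. The new formula $\delta$ requires the translations of the following conditions.

- The sequence $(\sigma_0,\kappa_1,\dots,\sigma_r)$ is a chain.
- $\sigma_0$ has type $\theta_0$.
- For each $1\le t\le r$ there are $p,q,s\in\Theta$ such that $\theta_{t-1}=pq$, $\kappa_t$ has type $q$, $\sigma_t$ has type $qs$, and $\theta_t=pqs$.
- $\theta_r$ is the type of a word in $W(I')$.

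To encode $w$, encode the entries of the chain from Lemma 4, and store $\theta_t=\tau(u_0v_1\cdots v_t)$. The conditions hold by (E). For the third one, write $u_0v_1\cdots v_{t-1}=zk_t$ and take the types of $z,k_t,v_t$ as $p,q,s$.

To decode, decode the entries. By (D) they form a chain, and we return its value. By induction $u_0v_1\cdots v_t$ has type $\theta_t$, because
$$\theta_{t-1}\,\tau(v_t)=pq\,\tau(v_t)=p\,\tau(u_t)=pqs=\theta_t.$$
So the value has type $\theta_r$ and lies in $W(I')$.

The formulas for types read $\theta_r$. The other formulas branch on $r,r'$ and use the translations of the conditions in Lemma 5, or of their negations for $\not\le_p$ and $\not\le_s$. These conditions are exact for all chains, so (E) and (D) are inherited. Only polynomially many copies of the given formulas are used. ∎

## 5. Flexible layers

Assume that $I\setminus I'$ is a union of regular $\mathcal J$-classes that are maximal in $I$. Below, $J$ is one of these classes. We describe the prefix side, and use its mirror image on the suffix side.

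### 5.1 Extending words inside a class

**Lemma 6.** Let $s\in J$, $h(u)\,\mathcal R\,s$ and $h(v)\,\mathcal L\,s$. Then $h(utv)=s$ for arbitrarily long words $t$.

*Proof.* Write $s=h(u)p=q\,h(v)$, and $s=sys$ by (G3). For every $n$,
$$s=h(u)\cdot p(ys)^nyq\cdot h(v).$$
Since $s$ is the image of a nonempty word, the middle factor has a preimage of length at least $n$. ∎

For $h(u)\in J$, let
$$\mathrm{Ext}(u)=\{ut:\ t\in\Sigma^*,\ h(ut)\in J\}.$$
This set is infinite by Lemma 6. With each word it contains all of that word's prefixes of length at least $|u|$. By (G1), all its words have image $\mathcal R$-equivalent to $h(u)$.

Call $J$ *right-branching* if some such $\mathrm{Ext}(u)$ contains two prefix-incomparable words. Otherwise call it *right-linear*.

**Lemma 7.** If $J$ is right-branching, then $\mathrm{Ext}(v)$ contains two prefix-incomparable words for every $v$ with $h(v)\in J$.

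*Proof.* Let $ut_0,ut_1\in\mathrm{Ext}(u)$ be incomparable. By (G2), choose $z$ with $h(v)\,\mathcal R\,z\,\mathcal L\,h(u)$. By Lemma 6, choose $t$ with $h(vtu)=z$. Then $h(vtut_i)\,\mathcal L\,h(ut_i)$, so both words $vtut_i$ lie in $\mathrm{Ext}(v)$. ∎

If $J$ is right-linear, then for every $s\in J$ there is exactly one letter $\nu(s)$ with $s\,h(\nu(s))\in J$.

### 5.2 Heads and tails

Call the words of $W(I)$ *old*, and those of $W(I')\setminus W(I)$ *new*. The *head* $\mathrm{hd}(x)$ is the longest old prefix of $x$. The *tail* $\mathrm{tl}(x)$ is its longest old suffix.

A new word has the form $x=amb$, with $s=h(m)$ in one of the classes $J$. Its head is $am_1$, where $m_1$ is the shortest prefix of $m$ with image in $I$. By maximality of $J$ we have $h(m_1)\in J$. Hence $m\in\mathrm{Ext}(m_1)$ and $h(m_1)\,\mathcal R\,s$. No proper right extension of $am_1$ is old.

Call $x$ and $y$ *tied* if both are new and they have the same head. Tied words have the same class $J$. For $x,y\in W(I')$ we have
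$$
\begin{aligned}
x\le_p y&\iff (x\text{ old}\wedge \mathrm{hd}\,x\le_p\mathrm{hd}\,y)\ \vee\ (\text{tied}\wedge x\le_p y),\\
x\not\le_p y&\iff \mathrm{hd}\,x\not\le_p\mathrm{hd}\,y\ \vee\ (x\text{ new}\wedge y\text{ old})\ \vee\ (\text{tied}\wedge x\not\le_p y),\\
x\lhd y&\iff \mathrm{hd}\,x\lhd\mathrm{hd}\,y\ \vee\ (\text{tied}\wedge x\lhd y).
\end{aligned}\tag{1}
$$
To check these, note that $x\le_p y$ implies $\mathrm{hd}\,x\le_p\mathrm{hd}\,y$. Conversely, suppose $\mathrm{hd}\,x\le_p\mathrm{hd}\,y$. If $x$ is old, then $x\le_p y$. If $x$ is new, then the heads are equal, so either the words are tied or $y$ is old and $y<_p x$. Together with the case in which $x,y$ are exchanged, this gives (1).

It remains to compare tied words. Call a new word, or its type $(a,s,b)$, *right-live* if $s\,h(b)\in J$. If a new word $amb$ is a proper prefix of $y\in W(I')$, then it is right-live. Indeed, $mb$ is a prefix of $y^\circ$, so $h(mb)\in I\setminus I'$, and maximality gives $h(mb)\in J$.

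Suppose $J$ is right-linear. Then $(a,s,b)$ is right-live iff $b=\nu(s)$. Call it *low* if $b<\nu(s)$, and *high* if $b>\nu(s)$. List the alphabet as follows: the letters below $\nu(s)$ in increasing order, then those above $\nu(s)$ in decreasing order, and finally $\nu(s)$. For $x$ of type $(a,s,b)$, let $\rho(x)\in\{0,\dots,|\Sigma|-1\}$ be the position of $b$ in this list. For all other words of Σ\* put $\rho(x)=0$.

**Lemma 8.** Let $x\neq y$ be tied, with right-linear class. Then the pairs $(|x|,\rho(x))$ and $(|y|,\rho(y))$ differ. If the first is lexicographically smaller, then:

- $x<_p y$ when $x$ is right-live;
- $x\lhd y$ when $x$ is low;
- $y\lhd x$ when $x$ is high.

*Proof.* Write $x=amb$ and $y=am'b'$. Both $m$ and $m'$ lie in $\mathrm{Ext}(m_1)$, so they are prefix-comparable. If $|x|<|y|$, then $m\,\nu(h(m))\le_p m'$, which gives all three claims.

If $|x|=|y|$, then $m=m'$ and $b\ne b'$, so the values of $\rho$ differ. Suppose $b$ precedes $b'$ in the list. Then $x$ is not right-live. Moreover $b<b'$ if $x$ is low, and $b'<b$ if $x$ is high. ∎

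### 5.3 Codes and formulas

Write $\mathrm{enc}_0,\mathrm{dec}_0$ for the maps of the given encoding of $W(I)$. A code is now a tuple
$$c=(\text{flag},\ \theta,\ \sigma,\ \pi,\ \alpha,\ \beta).$$
The flag is "old" or "new", $\theta$ is a type, $\sigma,\pi$ are codes of the given encoding, and $\alpha,\beta$ are binary words.

For an old code we require $\sigma=\pi$ coordinatewise. For a new code we require:

1. $\theta=(a,s,b)$ with $s\in I\setminus I'$.
2. The translation of "$\sigma$ has the form $am_1$ with $h(m_1)\,\mathcal R\,s$, and $\pi$ has the form $m_2b$ with $h(m_2)\,\mathcal L\,s$". This is a condition on types.
3. $|\alpha|=|\beta|$, and every coordinate of $c$ has length at most $|\alpha|$.

Call $|\alpha|$ the *level* of a new code. By condition 3, **each level contains only finitely many new codes**.

For new codes $c,c'$ define the following formulas. The column is selected by the class of $s$.

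| | right-branching | right-linear |
|---|---|---|
| $\Phi_{\le_p}$ | $c=c'$, or $\theta$ is right-live and $\alpha<_p\alpha'$ | $c=c'$, or $\theta$ is right-live and $\lvert\alpha\rvert<\lvert\alpha'\rvert$ |
| $\Phi_{\not\le_p}$ | $\alpha\not\le_p\alpha'$ | $\lvert\alpha'\rvert<\lvert\alpha\rvert$, or $\theta$ is not right-live and $\lvert\alpha\rvert<\lvert\alpha'\rvert$ |
| $\Phi_{\lhd}$ | $\alpha\lhd\alpha'$ | $\theta$ is low and $\lvert\alpha\rvert<\lvert\alpha'\rvert$, or $\theta'$ is high and $\lvert\alpha'\rvert<\lvert\alpha\rvert$ |

We obtain $[\le_p]$, $[\not\le_p]$ and $[\lhd]$ from the right-hand sides of (1) as follows.

- "Old" and "new" are read from the flags.
- A relation between heads becomes its given translation, applied to $\sigma,\sigma'$.
- "Tied $\wedge\ R(x,y)$" becomes "both flags are new $\wedge\ [=](\sigma,\sigma')\wedge\Phi_R(c,c')$".

The formulas $[\le_s]$ and $[\not\le_s]$ are the mirror images. They use tails, $\pi$ and $\beta$, with $\beta$ still compared by the prefix order of $\mathbb T$. The type formulas use $\sigma$ for an old code and $\theta$ for a new one. The size grows by a polynomial factor.

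For old words put $\sigma=\pi=\mathrm{enc}_0(x)$. For old codes put $\mathrm{dec}(c)=\mathrm{dec}_0(\sigma)$. By (1), it now suffices to define the maps on new words and new codes so that the following statements, and their suffix counterparts, hold.

- **(E′)** The code of $x$ stores $\tau(x)$, $\mathrm{enc}_0(\mathrm{hd}\,x)$ and $\mathrm{enc}_0(\mathrm{tl}\,x)$. For tied $x,y$, the relation $R(x,y)$ implies $\Phi_R(\mathrm{enc}\,x,\mathrm{enc}\,y)$.
- **(D′)** The word $\mathrm{dec}(c)$ has type $\theta$, head $\mathrm{dec}_0(\sigma)$ and tail $\mathrm{dec}_0(\pi)$. If $\mathrm{dec}(c)$ and $\mathrm{dec}(c')$ are tied, then $\Phi_R(c,c')$ implies $R(\mathrm{dec}\,c,\mathrm{dec}\,c')$.

### 5.4 Encoding new words

Choose positive integers $\Lambda_n$ with $\Lambda_{n+1}\ge\Lambda_n+3|\Sigma|$, such that $\Lambda_n$ bounds the coordinate lengths of $\mathrm{enc}_0(w)$ for all old words $w$ of length at most $n$. Let $\rho'$ be the mirror image of $\rho$. For $x\in\Sigma^*$ put
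$$\lambda(x)=\Lambda_{|x|}+\rho(x)+\rho'(x).$$
If $|x|<|y|$, then $\lambda(x)+|\Sigma|\le\lambda(y)$.

Assign to the letters $b$ distinct binary words $\hat b$ of length $|\Sigma|$, preserving their order. Put $\alpha(\varepsilon)=\beta(\varepsilon)=0^{\lambda(\varepsilon)}$ and
$$\alpha(xb)=\alpha(x)\,\hat b\,0\cdots0,\qquad \beta(ax)=\beta(x)\,\hat a\,0\cdots0.$$
The padding is chosen so that $|\alpha(w)|=|\beta(w)|=\lambda(w)$ for all $w$. The map $\alpha$ preserves and reflects $\le_p$ and $\lhd$. Likewise $x\le_s y$ iff $\beta(x)\le_p\beta(y)$.

For a new word $x$ define
$$\mathrm{enc}(x)=\bigl(\text{new},\ \tau(x),\ \mathrm{enc}_0(\mathrm{hd}\,x),\ \mathrm{enc}_0(\mathrm{tl}\,x),\ \alpha(x),\ \beta(x)\bigr).$$
This tuple satisfies conditions 1–3.

In a right-branching class, (E′) follows from the properties of $\alpha$ and the fact that $x<_p y$ forces $x$ to be right-live.

In a right-linear class, tied words of equal length differ at most in their last letter, so they have the same value of $\rho'$. Thus $\lambda$ orders tied words exactly as the pairs $(|x|,\rho(x))$ do. Lemma 8 now gives (E′). The suffix side is symmetric.

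### 5.5 Decoding new codes

Consider an old word $H=am_1$ with $h(m_1)$ in one of the classes $J$. For each binary word $\alpha$ we maintain a word
$$P(H,\alpha)\in a\cdot\mathrm{Ext}(m_1).$$
If $J$ is right-linear, this word is always $H$. Otherwise we start with $P(H,\varepsilon)=H$ and define the others in stages. Symmetrically, we maintain words $Q(H',\beta)$ ending in a tail $H'$.

At stage $n=0,1,2,\dots$, process the finitely many new codes of level $n$ in any order. Consider a code $c$ with $\theta=(a,s,b)$ and $s\in J$. Let $H=\mathrm{dec}_0(\sigma)$ and $H'=\mathrm{dec}_0(\pi)$, and write
$$P(H,\alpha)=au,\qquad Q(H',\beta)=vb.$$
By condition 2 and (G1), we have $h(u)\,\mathcal R\,s$ and $h(v)\,\mathcal L\,s$. Using Lemma 6, set
$$\mathrm{dec}(c)=a\,u\,t\,v\,b\qquad\text{with}\quad h(utv)=s.$$
Choose $t$ so that this word is longer than the value of every code processed before.

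If $J$ is right-branching and $\theta$ is right-live, replace $P(H,\alpha)$ by $\mathrm{dec}(c)$. This extends the previous word. It also stays in $a\cdot\mathrm{Ext}(m_1)$, because $s\,h(b)\in J$. Update $Q(H',\beta)$ under the mirror-image conditions.

At the end of stage $n$, consider every $H$ with right-branching class and every $\alpha$ of length $n$. By Lemma 7, choose in $a\cdot\mathrm{Ext}(m_1)$ two extensions of $P(H,\alpha)$ with
$$P(H,\alpha0)\lhd P(H,\alpha1).$$
Treat $Q$ symmetrically. This defines dec on all new codes.

We verify (D′). The word $\mathrm{dec}(c)$ has type $\theta$. It begins with the old word $H$, which has no proper old right extension, so its head is $H$. Likewise its tail is $H'$. Also, codes of smaller level have strictly shorter values.

Suppose that $\mathrm{dec}(c)$ and $\mathrm{dec}(c')$ have the same head $H$. In a right-linear class, all three implications follow from the comparison of lengths and Lemma 8. In a right-branching class we argue as follows.

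- Let $\theta$ be right-live and $\alpha<_p\alpha'$. Then $\mathrm{dec}(c)$ is a prefix of the final value of $P(H,\alpha)$. That word is a prefix of the initial value of $P(H,\alpha')$, and hence of $\mathrm{dec}(c')$.
- Let $\alpha\lhd\alpha'$, with longest common prefix $\gamma$. The two decoded words extend the initial values of $P(H,\gamma0)$ and $P(H,\gamma1)$ respectively. So $\mathrm{dec}(c)\lhd\mathrm{dec}(c')$.
- Let $\alpha\not\le_p\alpha'$. If $\alpha$ and $\alpha'$ are incomparable, so are the decoded words, by the previous item. Otherwise $\alpha'<_p\alpha$, and $\mathrm{dec}(c')$ is the shorter word. In both cases $\mathrm{dec}(c)\not\le_p\mathrm{dec}(c')$.

The suffix side is symmetric. This completes the proof of Proposition 3, and hence of Theorem 2. ∎

## 6. The upper bounds

### 6.1 Translating formulas to 𝕋

Let $\varphi$ be an LTL or CTL\* formula, and let $h$ recognise all its regular languages. Put $\varphi$ in negation normal form, using the dual temporal operators. Every literal $A$ is equivalent to a positive combination of basic relations, so it has a translation $[A]$.

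Replace each variable by $d$ variables over $\mathbb T$ and each literal $A$ by $[A]$. Require $\delta$ of every such $d$-tuple at every reachable position. Call the result $\varphi^{\mathbb T}$.

All operators above the literals are monotone. By (E), applying enc pointwise turns a model of $\varphi$ into a model of $\varphi^{\mathbb T}$. By (D), applying dec does the converse. So the formulas are equisatisfiable.

Suppose the NFAs in $\varphi$ have $n$ states in total, and let $S$ be the transition semigroup of their disjoint union. Then $N\le2^{n^2}+1$. Jecker [7] shows that the longest chain of regular $\mathcal J$-classes in a finite monoid has the size of its largest submonoid isomorphic to some $(\{1,\dots,k\},\max)$. He also shows that this size is $(n^2+n+2)/2$ for the monoid of Boolean $n\times n$ matrices. Hence $L=O(n^2)$, and $\varphi^{\mathbb T}$ is computable in exponential time.

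If $\varphi$ uses only constant words, let $S$ consist of their nonempty factors and a zero, to which all other nonempty words are mapped. Then $N$ is polynomial and $L=1$, so the translation takes polynomial time.

The upper bounds in Theorem 1(a) and (b) now follow from the next proposition.

### 6.2 Linear time

**Proposition 9.** LTL satisfiability over $\mathbb T$ is in PSPACE.

Without $\lhd$ this is due to Demri and Deters [2]. Our proof iterates a loop under a self-embedding, in the spirit of [8]. The embeddings are of the kind used for Milliken's strong subtrees [12].

*Proof.* The usual tableau construction, with registers holding a window of consecutive values, gives a Büchi constraint automaton over $\mathbb T$. It has polynomially many registers, say $k$. Its states and transitions can be written down and checked in polynomial space.

*Shapes.* Let $\mathrm{lcp}(u,v)$ be the length of the longest common prefix of $u$ and $v$. Number the positions of a word from 0. The *cuts* of a tuple $\bar u$ are 0 and all numbers $\mathrm{lcp}(u_i,u_j)$, including the lengths $|u_i|$. The *shape* of $\bar u$ is obtained by deleting, from every word, the letters at positions that are not cuts. Shapes have polynomial size.

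For $m\ge1$ and $g:\{0,1\}^m\to\{0,1\}$, the corresponding *insertion* fixes all words shorter than $m$, and sends $pw$ with $|p|=m$ to $p\,g(p)\,w$. It preserves and reflects the relations of $\mathbb T$. It adds one to each lcp that is at least $m$ and leaves the others unchanged. Hence it preserves shapes.

A *stretching* is a composition of finitely many insertions. Stretchings map runs to runs. Deleting a position that is not a cut can be undone by an insertion, so every tuple is a stretching of its shape.

Let $m_0<\dots<m_r$ be the cuts of $\bar u$. Group the indices of the words of length at least $m_i$ according to their prefixes of length $m_i$. This grouping depends only on the shape and on $i$. Each position strictly between $m_{i-1}$ and $m_i$ carries a *column*, consisting of one bit per group. The sequence of these columns is the $i$-th *gap*.

A tuple is determined by its shape and its gaps. An insertion with $m_{i-1}<m\le m_i$ can put any column at any place in the $i$-th gap. For tuples $\bar u,\bar v$ of the same shape, this gives two facts.

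- **(S1)** If each gap of $\bar u$ is a subsequence of the corresponding gap of $\bar v$, then $e(\bar u)=\bar v$ for some stretching $e$.
- **(S2)** There are always stretchings $e,f$ with $e(\bar u)=f(\bar v)$. To obtain them, concatenate corresponding gaps.

*Loops.* Let $\bar u,\bar v$ have the same shape, with cuts $m_i$ and $m'_i$. Call $(\bar u,\bar v)$ *good* if there is $j\in\{0,\dots,r\}$ such that:

- $m_i=m'_i$ for all $i\le j$;
- for each index $l$, either $u_l=v_l$ or $\mathrm{lcp}(u_l,v_l)\ge m_j$;
- either $j=r$ or $m'_{j+1}>m_r$.

Insertions preserve and reflect goodness, so it depends only on the shape of the combined tuple.

We claim that an accepting run exists iff some finite run from an initial state visits $(q,\bar u)$ and later $(q,\bar v)$, with $q$ accepting and $(\bar u,\bar v)$ good.

Given an accepting run, take infinitely many visits to one accepting state with one shape. Let $j$ be largest such that the $j$-th cut is constant on infinitely many of these visits. Pass to infinitely many visits on which that cut, all earlier cuts, and the truncations of the words to that length are constant. If $j<r$, the next cut is unbounded on these visits. So the first of them and a suitable later one form a good pair.

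Conversely, take a good pair. Its first $j$ gaps agree. For each $i>j$, append the $i$-th gap of $\bar u$ to that of $\bar v$. These insertions take place at positions greater than $m_r$, so their composition $f$ fixes $\bar u$. By (S1), $f(\bar v)=e(\bar u)$ for some stretching $e$. Applying $f$ to the loop gives a run from $(q,\bar u)$ to $(q,e(\bar u))$. Its images under $e,e^2,\dots$ continue it to an accepting run. This proves the claim.

*The algorithm.* Add $k$ registers that never change, to hold a guess of $\bar u$. Search the graph whose vertices are pairs of a state and a shape of all registers. An edge is witnessed by a shape of the current and next values that satisfies a guard. We look for a visit to an accepting state $q$ at which the saved and current tuples are equal, followed by a visit to $q$ at which they form a good pair.

Every run gives a path in this graph. Conversely, every finite path is realised by a run: to append a step, use (S2) and stretch both the run built so far and the new step until they agree. The search uses polynomial space. ∎

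### 6.3 Reduction to the integers, and branching time

Suppose now that $\varphi$ has no lexicographic atoms, so $\varphi^{\mathbb T}$ does not use $\lhd$. We use the lcp representation of Demri and Deters [2], and include its short proof.

The numbers $n_{ij}=\mathrm{lcp}(u_i,u_j)$ of binary words satisfy:

1. $n_{ij}=n_{ji}\le n_{ii}$;
2. $n_{ik}\ge\min(n_{ij},n_{jk})$;
3. there are no $i,j,k$ with $n_{ij}=n_{jk}=n_{ik}<\min(n_{ii},n_{jj},n_{kk})$.

**Lemma 10.** Suppose an $r\times r$ matrix over ℕ satisfies 1–3, and $u_1,\dots,u_{r-1}$ realise its leading submatrix. Then some word $u_r$ completes the realisation.

*Proof.* The case $r=1$ is trivial. Otherwise choose $j<r$ maximising $m=n_{rj}$, and let $p$ be the prefix of $u_j$ of length $m$. By 2 and maximality, $n_{ri}=\min(m,n_{ji})$ for all $i<r$.

If $n_{rr}=m$, take $u_r=p$. Otherwise, by 3, there is a bit $b$ such that $pb$ is a prefix of no $u_i$. Take $u_r=pb\,0^{n_{rr}-m-1}$. In both cases $\mathrm{lcp}(u_r,u_i)=\min(m,n_{ji})$. ∎

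We may assume that models are trees, or single paths in the case of LTL. Let $\ell$ be the largest look-ahead in $\varphi$. At each node, keep integer variables for the lcp matrix of all $\mathbb T$-values at that node and its $\ell$ nearest ancestors. Use dummy values above the root. The atoms $u_i\le_p u_j$, $|u_i|\le|u_j|$ and $u_i=\varepsilon$ become $n_{ij}=n_{ii}$, $n_{ii}\le n_{jj}$ and $n_{ii}=0$.

Replace each literal $A$ of $\varphi$ by $\mathbf X^\ell p_A$, with $p_A$ a fresh proposition. This gives a propositional formula $\psi$ of polynomial size. Let $\Xi$ be the one-step constraint saying that:

- the matrix satisfies 1–3 and agrees with the next matrix on their overlap;
- the current tuples satisfy $\delta$;
- each $p_A$ implies $[A]$, evaluated on the window ending at this node.

A model of $\varphi^{\mathbb T}$ gives a model of $\psi\wedge\mathbf{AG}\,\Xi$ over ℕ. Conversely, Lemma 10 realises the matrices by words, one word at a time from the root downwards. So $\psi\wedge\mathbf{AG}\,\Xi$ is equisatisfiable with $\varphi$. For LTL, with $\mathbf G$ in place of $\mathbf{AG}$, this is the translation in Theorem 1(c).

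For CTL\* we use three known results.

- A model of $\psi$ can be unwound, by selecting witness paths, into a full $D$-ary tree model with $D=|\psi|+1$, each of whose edges is a copy of an original edge [6]. This preserves $\mathbf{AG}\,\Xi$.
- The full $D$-ary tree models of $\psi$ are recognised by a nondeterministic Rabin tree automaton of doubly exponential size with exponentially many pairs, constructible in doubly exponential time [9, 13].
- Nonemptiness of a Rabin tree constraint automaton over ℤ with order, equality and constants is decidable in time $s^{\mathrm{poly}(k,p,D)}$. Here $s$ is its size, $k$ its number of variables, $p$ its number of pairs and $D$ its degree [5].

Attach $\Xi$, together with nonnegativity, to the transitions of the automaton for $\psi$. Then $s$ is doubly exponential, $k$ and $p$ are exponential, and $D$ is polynomial in $|\varphi|$. The total time is doubly exponential.

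## 7. Lower bounds and limits

The lower bounds in Theorem 1(b) and (c) already hold for propositional LTL [17] and CTL\* [14].

**Proposition 11.** Reachability for constraint automata with prefix, suffix and regular constraints is EXPSPACE-hard, already over two letters.

*Proof.* Take a deterministic Turing machine with tape alphabet $\Gamma$ that uses at most $2^n$ cells on input $w$, where $n$ is polynomial in $|w|$. Give the letters of $\Gamma$ rank 0, and add a letter $\#_i$ of rank $i$ for $1\le i\le n$. Define
$$Z_0=\Gamma,\qquad Z_i=Z_{i-1}\,\#_i\,Z_{i-1}.$$
A word of $Z_n$ represents a tape of $2^n$ cells.

Let $A_j$ be the set of words with the following property: after erasing all letters of rank below $j$, letters of rank $j$ alternate with letters of higher rank, starting and ending with rank $j$. This language has a three-state automaton.

The set $Z_i$ consists exactly of the words in $A_0\cap\dots\cap A_i$ whose letters have rank at most $i$. This is clear for $i=0$. For $i>0$, membership in $A_i$ forces exactly one $\#_i$, and for $j<i$ we have $u\#_iv\in A_j$ iff $u,v\in A_j$. Thus membership in $Z_i$ is a conjunction of polynomial size.

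All words of $Z_{i-1}$ have the same length. So the two halves of a word in $Z_i$ are its only prefix and its only suffix in $Z_{i-1}$.

Use registers $x_i,y_i,z_i$ constrained to $Z_i$, for $0\le i\le n$, and Boolean registers $p_1,\dots,p_n$ for the head position. When $p_i$ is false, require
$$x_{i-1}\le_p x_i,\qquad y_{i-1}\le_p y_i,\qquad z_{i-1}\le_s x_i,\qquad z_{i-1}\le_s y_i.$$
When $p_i$ is true, exchange prefix and suffix. These constraints say precisely that $x_0$ is the addressed cell of $x_n$, and that $y_n$ is $x_n$ with this cell overwritten by $y_0$.

A machine step reads $x_0$, prescribes $y_0$, sets $\mathrm Xx_n=y_n$, and increments or decrements the address. This is a guard of polynomial size. Initially the address is zero, and the projection of $x_n$ to $\Gamma$ is $w$ followed by blanks. The latter is a regular constraint of polynomial size. The automaton reaches the accepting state iff the machine accepts.

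Finally, code the letters by binary words of equal length. On coded words this preserves and reflects prefix and suffix, and the automata grow only polynomially. ∎

This completes the proof of Theorem 1.

**Limits.** Each of the following additions makes the logic of Theorem 1(a) undecidable.

- *The infix relation.* This is Michaliszyn's theorem [10].
- *Equality of lengths.* Represent a counter value $n$ by a word of length $n+1$. The conditions $x\in0^*1$, $y\in0^*10$ and $x\le_p y$ force $|y|=|x|+1$, and every positive value of $|x|$ is possible. Equality of lengths then gives increment and decrement, and the zero test is regular. So two-counter machines can be simulated.
- *Concatenation.* The constraints $\mathrm Xx=x0$ and $x=(\mathrm Xx)0$ implement counters in $0^*$.

We leave open whether CTL\* remains decidable with the lexicographic order. Theorem 2 reduces that question to CTL\* over $\mathbb T$.
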